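\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Simplicity of the spectrum of Anti-Wick operators with log-concave and convex symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All eigenvalues of an Anti-Wick operator on $L^2(\RR)$ with a nonzero integrable log-concave symbol are shown to be simple. In particular, this holds for the Daubechies localization operator of every bounded convex domain. A sharp bound is found for all ratios of consecutive eigenvalues when the symbol is uniformly log-concave. For convex symbols, which may be of infinite order, simplicity and a sharp bound for all spectral gaps are obtained.
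\end{abstract}

\section{Introduction}

An Anti-Wick operator $A_a$ is the Weyl operator whose symbol is obtained by convolving $a$ with a Gaussian (see \cite{NR}, \cite{Shubin}). Pilipovi\'c and Prangoski \cite{PP} carried the resulting calculus over to symbols of infinite order and described all ultradistributions for which this convolution exists. The calculus holds modulo regularizing operators, so it cannot decide questions about an individual eigenvalue. Indeed, when $a$ has compact support, $A_a$ is itself regularizing. The basic exact link between the symbol and the spectrum is that $a\geq0$ implies $A_a\geq0$. We show that, in one degree of freedom, convexity also has an exact spectral consequence, and that it concerns every eigenvalue.

The guiding example is the localization operator of Daubechies \cite{Dau}, whose symbol is the characteristic function of a domain $\Omega\subseteq\RR^2$. For a disc its eigenvalues are explicit and simple. For the related time and band limiting operator, Slepian and Pollak \cite{SP} proved simplicity by means of a commuting differential operator. Simplicity is also known for restriction operators on Hardy spaces (see \cite{FM}, \cite{PT}). For a general $\Omega$ no commuting differential operator is known and the integral kernel need not be positive, so the Sturm--Liouville and Perron--Frobenius theories do not apply. Ramos \cite{Ramos} proved that the largest eigenvalue is simple for local maximizers in the Faber--Krahn problem of Nicola and Tilli \cite{NT}, as a step in showing that these are discs. Any finite number of eigenvalues stay simple under small perturbations of a disc, a fact used in \cite{Zhang}. We know of no earlier result that covers all squares or all triangles, even for the largest eigenvalue.

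Our main result is theorem \ref{main}. It states that the eigenvalues $\lambda_0\geq\lambda_1\geq\dots$ of $A_a$ are all simple whenever $a$ is a nonzero integrable log-concave function on $\RR^2$, for instance the characteristic function of a bounded convex domain. Moreover, if $a(x,\xi)e^{\kappa(x^2+\xi^2)/2}$ is log-concave, where $\kappa\geq0$, then
\[
\lambda_{n+1}\leq\frac{\lambda_n}{1+\kappa},\qquad n=0,1,2,\dots,
\]
and equality for one $n$ forces $a$ to be a Gaussian. Theorem \ref{convex} is the counterpart for convex symbols which tend to infinity. Their spectrum is simple, and if the Hessian of $a$ is bounded below by a matrix $Q\geq0$, all gaps are at least $\sqrt{\det Q}$. The growth permitted there includes that of the symbol classes in \cite{PP}. For Schr\"odinger operators with convex potentials, sharp bounds for the first gap follow from the work of Brascamp and Lieb \cite{BL} and of Andrews and Clutterbuck \cite{AC}. Both rely on the positivity of the ground state, which is not available here.

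The proof uses pairs of entire functions related by $f'=zg$. We compare the quadratic form of $A_a^{-1}$ at $f$ and at $g$ while the symbol is deformed to a constant by Gaussian convolution. H\"ormander's estimate makes the comparison monotone, and for $\kappa=0$ the limiting constant is a value of the Weyl symbol. Differentiating dual norms of weighted spaces of holomorphic functions with the help of H\"ormander's estimate is an idea of Berndtsson \cite{Bern} (see also \cite{BLem}). The deformation is modelled on the heat flow of Kim and Milman \cite{KM}. We also use the doubling of variables familiar from Lieb \cite{Lieb}.

The sections are arranged in the following way.\\
\indent\textbf{Section 2} fixes the notation and collects the tools.\\
\indent\textbf{Section 3} contains estimates in weighted spaces of entire functions.\\
\indent In \textbf{Section 4} we deform the symbol and derive the basic inequality for $A_a^{-1}$.\\
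\indent In \textbf{Section 5} we bound the norm of $A_a$ by its Weyl symbol and prove the main theorem. We also show that convexity of $\Omega$ cannot be replaced by simple connectivity.\\
\indent\textbf{Section 6} treats convex symbols.

\section{Preliminaries}

Let $\NN=\{0,1,\dots\}$ and $\mathcal G_{x,\xi}(y)=\pi^{-1/4}e^{iy\xi}e^{-(y-x)^2/2}$. The Anti-Wick operator with symbol $a$ is defined by the quadratic form
\[
(A_au,u)=\frac1{2\pi}\int_{\RR^2}a(x,\xi)|(u,\mathcal G_{x,\xi})|^2dxd\xi,\qquad u\in L^2(\RR).
\]
We regard symbols as functions of $z=(x-i\xi)/\sqrt2$. We put $\langle z\rangle=(1+|z|^2)^{1/2}$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Integrals over $\CC$ are taken with respect to the Lebesgue measure divided by $\pi$, which is denoted by $dz$ or omitted.

The Bargmann transform (see \cite{Folland}) maps $L^2(\RR)$ unitarily onto the Fock space $\FF$ of entire functions, with the inner product $(f,g)=\int f\bar ge^{-|z|^2}$ and the norm $\|\cdot\|$. It takes the Hermite functions to $e_n=z^n/\sqrt{n!}$. In this representation the operator $A_a$ and its Weyl symbol $b_a$ are given by
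\begin{equation}\label{def}
(A_af,f)=\int a|f|^2e^{-|z|^2},\qquad b_a(w)=2\int a(w+z)e^{-2|z|^2}dz.
\end{equation}
The unitary map $f\mapsto f(z+w)e^{-z\bar w-|w|^2/2}$ shows that $A_a$ and $A_{a(w+\cdot)}$ are unitarily equivalent. If $a\in L^1$, then $A_a$ is compact and $\|A_a\|\leq\int|a|$. Unless stated otherwise, polynomials are holomorphic polynomials in $z$. They satisfy $(zP,f)=(P,f')$.

\begin{definition}
For $\kappa\geq0$, the class $\LL_\kappa$ consists of the functions $a=e^{-\kappa|z|^2-V}$, with $V:\CC\to(-\infty,\infty]$ convex and lower semicontinuous, such that $0<\int a<\infty$.
\end{definition}

Up to null sets, $\LL_0$ is the class of all nonzero integrable log-concave functions, and $\LL_\kappa\subseteq\LL_0$. Each $\LL_\kappa$ is translation invariant. Every $a\in\LL_0$ has a positive lower bound on some disc and satisfies $a\leq Ce^{-\varepsilon|z|}$ for some $C,\varepsilon>0$. Thus $A_a$ is compact, positive and injective. We denote its eigenvalues, repeated according to multiplicity, by $\lambda_0\geq\lambda_1\geq\dots>0$.

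We use two classical results. By Pr\'ekopa's theorem \cite{Prekopa}, integrating a log-concave function in some of its variables gives a log-concave function of the others. H\"ormander's estimate \cite{Hor} says that if $\Phi\in C^2(\CC)$ is real, $\partial\db\Phi>0$, and $u\in C^1\cap L^2(e^{-\Phi})$ is orthogonal to the entire functions in $L^2(e^{-\Phi})$, then
\begin{equation}\label{hor}
\int|u|^2e^{-\Phi}\leq\int\frac{|\db u|^2}{\partial\db\Phi}e^{-\Phi}.
\end{equation}
Recall also that a real $C^2$ function $V$ is convex exactly when $|\db^2V|\leq\partial\db V$.

Put $Sf=(f'-f'(0))/z$. Then $Se_0=Se_1=0$ and $Se_n=\sqrt{n/(n-1)}\,e_{n-2}$ for $n\geq2$. Hence $S$ is bounded on $\FF$ and $\|S^k\|^2\leq2k$ for $k\geq1$.

\begin{definition}
Two functions $f,g\in\FF$ form an \emph{admissible pair} if $f'=zg$, that is, if $f'(0)=0$ and $g=Sf$.
\end{definition}

\begin{lemma}\label{rigid}
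If $f,g$ is an admissible pair and $g=cf$ with $|c|=1$, then $f=0$.
\end{lemma}
\begin{proof}
We have $f=Ce^{cz^2/2}$. The function $e^{\re(cz^2)-|z|^2}$ is constant in one direction, so it is not integrable and $C=0$.
\end{proof}

The next lemma turns an inequality for pairs into a spectral gap.

\begin{lemma}\label{count}
Let $\mathfrak t$ be the closed form of a lower bounded self-adjoint operator with compact resolvent and eigenvalues $\mu_0\leq\mu_1\leq\dots$. Let $D$ be a subspace of codimension at most one in the form domain, and let $T$ be a linear map from $D$ to the form domain. Suppose that, for some $n\in\NN$, $\mu\in\RR$ and $r>0$,
\[
\mathfrak t(f)-\mu\|f\|^2>r\left(\mathfrak t(Tf)-\mu_n\|Tf\|^2\right),\qquad f\in D\setminus\{0\}.
\]
Then $\mu_{n+1}>\mu$.
\end{lemma}
\begin{proof}
Assume $\mu_{n+1}\leq\mu$. The span of the first $n+2$ eigenvectors meets $D$ in a space $N$ of dimension at least $n+1$, and the left side is nonpositive on $N$. So $\mathfrak t(Tf)<\mu_n\|Tf\|^2$ for $f\in N\setminus\{0\}$. In particular $T$ is injective on $N$, and $\dim T(N)\geq n+1$. This contradicts the min-max principle.
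\end{proof}

We call a convex function \emph{regular} if it is smooth and its first and second derivatives are bounded.

\begin{lemma}\label{approx}
Let $V:\CC\to(-\infty,\infty]$ be convex and lower semicontinuous, and let $\ell_0\leq V$ be affine. There are regular $V_j$ such that $\ell_0-1\leq V_j\leq V$ and $V_j\to V$ pointwise.
\end{lemma}
\begin{proof}
Write $V=\sup_{i\geq0}\ell_i$ with $\ell_i$ affine and put $V_j=j^{-1}\log\big((j+1)^{-1}\sum_{i=0}^je^{j\ell_i}\big)$, $j\geq1$. This function is regular, and $0\leq\max_{i\leq j}\ell_i-V_j\leq j^{-1}\log(j+1)\leq 1$.
\end{proof}

\section{Weighted spaces of entire functions}

For a weight $W\geq0$ with finite moments, write $(\phi,\psi)_W=\int\phi\bar\psi W$ and $\|\phi\|_W^2=(\phi,\phi)_W$. For $f\in\FF$ define
\begin{equation}\label{dual}
B_W(f)=\sup_P\left(2\re(P,f)-\|P\|_W^2\right)=\sup_{P\neq0}\frac{|(P,f)|^2}{\|P\|_W^2}\in[0,\infty],
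\end{equation}
where $P$ runs over the polynomials. This quantity decreases when $W$ increases. If $W=ae^{-|z|^2}$ with $a\in\LL_0$, then by the spectral theorem $B_W$ is the closed form of $A_a^{-1}$, extended by $\infty$ outside its domain.

A weight is called \emph{regular} if $W=e^{-\Phi}$, where $\Phi=r|z|^2+V$, $r\geq1$ and $V$ is regular. For such a weight, $\FF_W$ is the Hilbert space of entire functions with $\|\phi\|_W<\infty$. If $f$ is a polynomial, $(\phi,f)=\sum_k\phi^{(k)}(0)\overline{f^{(k)}(0)}/k!$ makes sense for every entire $\phi$ and is continuous on $\FF_W$. So there is a unique $\phi\in\FF_W$ with $(\cdot,f)=(\cdot,\phi)_W$ on $\FF_W$. We call it the \emph{representative} of $f$.

\begin{lemma}\label{decay}
There is $\delta>0$ such that the following holds for every regular weight $W$ and every polynomial $f$ with representative $\phi$.
\begin{itemize}
\item[a)] Polynomials are dense in $\FF_W$. In particular, $B_W(f)=\|\phi\|_W^2$.
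\item[b)] $\int(|\phi|^2+|\phi'|^2)e^{\delta\langle z\rangle}W<\infty$.
\item[c)] If $We^h$ is regular and $|h|\leq\varepsilon\langle z\rangle$ with $\varepsilon\leq\delta/2$, then
\[
\left|B_{We^h}(f)-B_W(f)+\int|\phi|^2hW\right|\leq\varepsilon^2\int|\phi|^2\langle z\rangle^2e^{\delta\langle z\rangle/2}W.
\]
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\psi\in\FF_W$ and $1/2<\rho<1$. Since $\Phi$ is convex and bounded below,
\[
\Phi(z/\rho)\geq\Phi(z)+(\rho^{-1}-1)(\Phi(z)-\Phi(0))\geq\Phi(z)-C.
\]
So the functions $\psi(\rho\,\cdot)$ are bounded in $\FF_W$, and they converge weakly to $\psi$ as $\rho\to1$. Since $V$ is Lipschitz, $\psi(\rho\,\cdot)\in L^2(e^{-r'|z|^2})$ for $r\rho^2<r'<r$. Its Taylor series converges in that space, and hence in $\FF_W$. Thus the polynomials are weakly dense, and therefore dense.

b) By the mean value property there is $\chi\in C_c^\infty$ such that $(\psi,f)=(\psi,\chi)_W$ for all entire $\psi$. Then $u=\chi-\phi$ is orthogonal to $\FF_W$ and $\db u=\db\chi$. The bounded functions $h_k=2\delta k\tanh(\langle z\rangle/k)$, $k\geq1$, increase to $2\delta\langle z\rangle$. For a small absolute constant $\delta$ they satisfy $|\db h_k|\leq1/4$ and $\partial\db h_k\geq-1/2$. The function $ue^{h_k}$ is orthogonal to the entire functions in $L^2(We^{-h_k})$, so (\ref{hor}) gives
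\[
\int|u|^2e^{h_k}W\leq2\int|\db\chi+u\db h_k|^2e^{h_k}W\leq4\int|\db\chi|^2e^{h_k}W+\frac14\int|u|^2e^{h_k}W.
\]
Letting $k\to\infty$, we get $\int|\phi|^2e^{2\delta\langle z\rangle}W<\infty$ (for estimates of this kind see \cite{Delin}). The Hessian of $\Phi$ is bounded, so Cauchy's estimate for $y\mapsto\phi(y)e^{-\partial\Phi(z)(y-z)}$ yields
\[
|\phi'(z)|^2W(z)\leq C\langle z\rangle^2\int_{|y-z|<1}|\phi(y)|^2W(y)dy.
\]
This proves b).

c) By a), we may use $\phi$ in place of $P$ in the first supremum in (\ref{dual}) for the weight $We^h$. This gives the left inequality in
\[
\int|\phi|^2(2-e^h)W\leq B_{We^h}(f)\leq\int|\phi|^2e^{-h}W.
\]
The right one is the Cauchy--Schwarz inequality for $(P,f)=(P,\phi)_W$. It remains to use $|e^{\pm h}-1\mp h|\leq h^2e^{|h|}$.
\end{proof}

The convexity of $V$ and the relation $f'=zg$ are combined in the following estimate.

\begin{proposition}\label{bochner}
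Let $W=e^{-r|z|^2-V}$ be regular and $p=\partial\db V$. Let $f,g$ be an admissible pair of polynomials with representatives $\phi,\psi$. Put
\[
K(\phi)=r\|z\phi\|_W^2-\|\phi'\|_W^2,\qquad R_W(f,g)=\int\frac p{r+p}\left(|\phi|-r|\psi|\right)^2W.
\]
Then
\[
K(\phi)-\|\phi\|_W^2-r\left(K(\psi)-r\|\psi\|_W^2\right)\leq-R_W(f,g).
\]
\end{proposition}
\begin{proof}
All integrations by parts below are justified by lemma \ref{decay} b). For every polynomial $P$,
\[
(zP,\phi)_W=(zP,f)=(P,zg)=(P',g)=(P',\psi)_W=(P,\psi\,\db\Phi)_W.
\]
Hence $u=\bar z\phi-\psi\,\db\Phi\in L^2(W)$ is orthogonal to $\FF_W$. Moreover $\db u=\phi-\psi\,\db^2V$, so $|\db u|\leq|\phi|+p|\psi|$ by convexity. From $W\partial\Phi=-\partial W$ and $W|\partial\Phi|^2=\partial\db W+(r+p)W$ we obtain
\[
\|u\|_W^2=\|z\phi\|_W^2-2\re(\phi',z\psi)_W+\|\psi'\|_W^2+\int(r+p)|\psi|^2W.
\]
Now use $2r\re(\phi',z\psi)_W\leq\|\phi'\|_W^2+r^2\|z\psi\|_W^2$, and then (\ref{hor}):
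\begin{align*}
K(\phi)-rK(\psi)&\leq r\left(\|z\phi\|_W^2-2\re(\phi',z\psi)_W+\|\psi'\|_W^2\right)\\
&\leq r\int\left(\frac{(|\phi|+p|\psi|)^2}{r+p}-(r+p)|\psi|^2\right)W.
\end{align*}
The claim follows from the identity
\[
r\left(\frac{(s+pt)^2}{r+p}-(r+p)t^2\right)=s^2-r^2t^2-\frac p{r+p}(s-rt)^2.\qedhere
\]
\end{proof}

\section{Deformation of the symbol by Gaussian convolution}

Fix $\kappa\geq0$ and put $r=1+\kappa$. For $t\geq0$ define
\[
\alpha_t=\frac{e^{-t}}{1+\kappa-\kappa e^{-t}},\qquad r_t=1+\kappa\alpha_t,\qquad\sigma_t^2=\int_0^t\alpha_s^2ds.
\]
Then $\alpha_t'=-r_t\alpha_t$ and $r_t'=-r_t(r_t-1)$. As $t$ goes from $0$ to $\infty$, $\alpha_t$ decreases from $1$ to $0$, $r_t$ goes from $r$ to $1$, and $\sigma_t$ increases from $0$ to a limit $\sigma$. By Jensen's inequality,
\begin{equation}\label{sigma}
\sigma^2=\int_0^1\frac{\alpha\,d\alpha}{1+\kappa\alpha}\leq\frac1{2+\kappa}.
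\end{equation}
For a function $m$ of at most exponential growth put
\begin{equation}\label{flow}
m_t(z)=\frac{r_t}r\int m(\alpha_tz+\sigma_t\zeta)e^{-|\zeta|^2}d\zeta,\quad W_t=m_te^{-r_t|z|^2},\quad L=\frac1r\int m(\sigma\zeta)e^{-|\zeta|^2}d\zeta.
\end{equation}
The function $\int m(y+\sqrt s\,\zeta)e^{-|\zeta|^2}d\zeta$ solves the heat equation $\partial_s=\partial_y\db_y$. Therefore, for $t>0$,
\begin{align}
\partial_tm_t&=\partial\db m_t-r_t(z\partial+\bar z\db)m_t-(r_t-1)m_t,\label{pde1}\\
\partial_tW_t&=\partial\db W_t-r_t|z|^2W_t+W_t.\label{pde2}
\end{align}
In this section $m=e^{-V}$, so that $W_0=ae^{-|z|^2}$ with $a=e^{-\kappa|z|^2-V}$. If $\kappa=0$, then $\sigma^2=1/2$ and $L=b_a(0)$ is the value of the Weyl symbol at the origin.

\begin{proposition}\label{mono}
Let $V$ be regular and let $f,g$ be an admissible pair of polynomials. Then all $W_t$ are regular, and $\Delta(t)=B_{W_t}(f)-r_tB_{W_t}(g)$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$. Moreover,
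\[
\Delta'(t)\leq-R_{W_t}(f,g)\leq0,\qquad\lim_{t\to\infty}\Delta(t)=L^{-1}\left(\|f\|^2-\|g\|^2\right).
\]
\end{proposition}
\begin{proof}
By Pr\'ekopa's theorem $m_t$ is log-concave. From $|\nabla m|+|\nabla^2m|\leq Cm$ we get
\begin{equation}\label{der}
|\nabla m_t|+|\nabla^2m_t|\leq C\alpha_tm_t,
\end{equation}
so $W_t$ is regular.

Fix $t\geq0$ and let $\phi$ be the representative of $f$ for $W_t$. To compare $W_s$ with $W_t$ we first rescale, so that their Gaussian factors agree. Put $\rho=\rho(s)=(r_s/r_t)^{1/2}$ and
\[
\widetilde W_s(z)=\rho^{-2}W_s(z/\rho)=\rho^{-2}m_s(z/\rho)e^{-r_t|z|^2}=W_t(z)e^{h_s(z)}.
\]
This is a regular weight. Replacing $P$ by $P(\rho\,\cdot)$ in (\ref{dual}) gives $B_{W_s}(f)=B_{\widetilde W_s}(f(\rho\,\cdot))$. By (\ref{pde1}) and (\ref{der}), $|h_s|\leq C|s-t|\langle z\rangle$. The polynomials $f(\rho\,\cdot)$ vary smoothly in a finite dimensional space, and so do their representatives for $W_t$. Lemma \ref{decay} c) and dominated convergence now show that $s\mapsto B_{W_s}(f)$ is continuous at $t$ and, if $t>0$, has there the derivative
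\[
2\rho'(t)\re(\phi,zf')-\int|\phi|^2\left(\partial_tW_t-\rho'(t)\big(\partial(zW_t)+\db(\bar zW_t)\big)\right).
\]
The terms with $\rho'(t)$ cancel, because
\[
\int|\phi|^2\big(\partial(zW_t)+\db(\bar zW_t)\big)=-2\re(z\phi',\phi)_{W_t}=-2\re(z\phi',f)=-2\re(\phi,zf').
\]
Let $K$ be the form from proposition \ref{bochner} for the weight $W_t$. By (\ref{pde2}) and integration by parts,
\[
\frac d{dt}B_{W_t}(f)=-\int|\phi|^2\partial_tW_t=K(\phi)-\|\phi\|_{W_t}^2.
\]
The same holds for $g$ and its representative $\psi$. Since $r_t'=-r_t(r_t-1)$,
\[
\Delta'(t)=K(\phi)-\|\phi\|_{W_t}^2-r_t\left(K(\psi)-r_t\|\psi\|_{W_t}^2\right),
\]
and proposition \ref{bochner} gives the bound for $\Delta'$.

Finally, apply the same rescaling with $t=\infty$, $r_\infty=1$ and $W_\infty=Le^{-|z|^2}$. By (\ref{der}) and $m_s(0)\to L$, we have $|h_s|\leq\varepsilon_s\langle z\rangle$ with $\varepsilon_s\to0$ as $s\to\infty$. Lemma \ref{decay} c) yields $B_{W_s}(f)\to B_{W_\infty}(f)=L^{-1}\|f\|^2$, and likewise for $g$.
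\end{proof}

Next we remove the regularity assumptions and prove that the resulting inequality is strict.

\begin{theorem}\label{basic}
Let $a=e^{-\kappa|z|^2-V}\in\LL_\kappa$, where $V$ is not affine. Let $B$ be the form of $A_a^{-1}$ and let $L$ be given by (\ref{flow}). If $f,g$ is an admissible pair with $f\neq0$ and $B(f)<\infty$, then $B(g)<\infty$ and
\begin{equation}\label{key}
B(f)-(1+\kappa)B(g)>L^{-1}\left(\|f\|^2-\|g\|^2\right).
\end{equation}
\end{theorem}
\begin{proof}
Take $V_j$ as in lemma \ref{approx}, with $\ell_0$ constant if $\kappa=0$. Then $a_j=e^{-\kappa|z|^2-V_j}$ satisfies $a\leq a_j\leq M$ for a constant $M$. Let $m_t^j$, $W_t^j$, $L_j$ be given by (\ref{flow}) for $m^j=e^{-V_j}$, and put $B_j=B_{W_0^j}$. We have $M^{-1}\|\cdot\|^2\leq B_j\leq B$. Dominated convergence gives $L_j\to L$.

Since $B_j(f)<\infty$, $f$ defines a bounded functional on $\FF_{W_0^j}$, of norm $B_j(f)^{1/2}$. The functionals given by polynomials separate the points of this Hilbert space, so they are dense in its dual. Thus $f$ is a limit of polynomials in the norm $B_j^{1/2}$, and hence also in $\FF$. Their derivatives at $0$ tend to $f'(0)=0$. After subtracting a small multiple of $z$, we find a polynomial $f_j$ with $f_j'(0)=0$ and $B_j(f-f_j)\leq1/j$.

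Put $g_j=Sf_j$. Then $f_j\to f$ and $g_j\to g$ in $\FF$, and $\limsup B_j(f_j)\leq B(f)$. Passing to the limit in (\ref{dual}) with $P$ fixed gives $\liminf B_j(g_j)\geq B(g)$. By proposition \ref{mono},
\[
d_j=B_j(f_j)-rB_j(g_j)-L_j^{-1}\left(\|f_j\|^2-\|g_j\|^2\right)\geq0.
\]
So $B_j(g_j)$ is bounded, $B(g)<\infty$, and (\ref{key}) holds with $\geq$ in place of $>$.

Assume that equality holds. Then $d_j\to0$. Let $I$ be one of the intervals $[1,2]$ and $[3,4]$. By proposition \ref{mono} and the mean value theorem, there is $t_j\in I$ such that the weight $U_j=W^j_{t_j}$ satisfies $R_{U_j}(f_j,g_j)\leq d_j$. Along a subsequence, $t_j\to t\in I$. Since $m^j\leq e^{1-\ell_0}$, we have $U_j\leq Ce^{C|z|-|z|^2}$. Differentiating the Gaussian kernel in (\ref{flow}), we also see that $U_j\to W_t>0$ locally uniformly, together with all derivatives.

We need a lower bound for $U_j$ as well. For $s\in[1,4]$, log-concavity and $m^j\geq m$ give
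\[
m^j(\alpha_sz+\sigma_s\zeta)\geq m^j(z)^{\alpha_s}\,m\!\left(\frac{\sigma_s\zeta}{1-\alpha_s}\right)^{1-\alpha_s}.
\]
The function $m$ has a positive lower bound on a disc, so $m_s^j\geq c(m^j)^{\alpha_s}$ with $c>0$ independent of $j$ and $s$. As $r_s=1+\kappa\alpha_s$ and $a_j\leq M$, it follows that
\[
W_s^j\geq c\,a_j^{\alpha_s}e^{-|z|^2}\geq c'W_0^j.
\]
Let $\phi_j,\psi_j$ be the representatives of $f_j,g_j$ for $U_j$. By the last inequality, $\|\phi_j\|^2_{U_j}\leq B_j(f_j)/c'$ and $\|\psi_j\|^2_{U_j}\leq B_j(g_j)/c'$ are bounded. Along a further subsequence, $\phi_j\to\phi$ and $\psi_j\to\psi$ locally uniformly. For a polynomial $P$, the tails of the integrals $(P,\phi_j)_{U_j}$ and $(P,\psi_j)_{U_j}$ are uniformly small, by the Cauchy--Schwarz inequality and the upper bound for $U_j$. Hence
\begin{equation}\label{rep}
(P,f)=(P,\phi)_{W_t},\qquad(P,g)=(P,\psi)_{W_t}.
\end{equation}
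From $R_{U_j}(f_j,g_j)\to0$ we get $p\,(|\phi|-r_t|\psi|)^2=0$ on $\CC$, where $p=-\partial\db\log m_t\geq0$.

If $p$ vanished identically, the convex function $-\log m_t$ would be affine. Then the Gaussian convolution of $m$ would equal that of $e^{\ell}$ for some affine $\ell$. This convolution is injective on functions of exponential growth, by the uniqueness theorem for the Laplace transform (cf.\ \cite{PP}). So $V$ would be affine, contrary to the assumption.

Therefore $|\phi|=r_t|\psi|$ on a nonempty open set, and so $\phi=cr_t\psi$ on $\CC$ for a constant with $|c|=1$. By (\ref{rep}), $f=cr_tg$. If $\kappa=0$, lemma \ref{rigid} gives $f=0$. If $\kappa>0$, the two choices of $I$ give $\|f\|=r_t\|g\|$ for two different values of $r_t$, and again $f=0$. This contradiction proves (\ref{key}).
\end{proof}

\section{Log-concave symbols}

To apply lemma \ref{count}, we will translate the symbol until $L$ takes a prescribed value. The next proposition guarantees that this is possible. For general nonnegative symbols it is known up to a constant factor (see \cite{BC}), but we need the constant $1$.

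\begin{proposition}\label{norm}
If $a\in\LL_0$, then $\|A_a\|\leq\sup b_a$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{even}
(A_af,f)\leq b_a(0)\|f\|^2\quad\text{if $a\in\LL_0$ and $f\in\FF$ are even.}
\end{equation}
Use the notation of the previous proof, with $\kappa=0$. We may replace $V_j$ by its even part. If $f$ is an even polynomial, then $f,Sf$ is an admissible pair and $Sf$ is even. By proposition \ref{mono}, the form $B_j-L_j^{-1}\|\cdot\|^2$ is at least as large at $f$ as at $Sf$. Since $S^kf=0$ for large $k$, we get $B_j(f)\geq L_j^{-1}\|f\|^2$.

An even $f$ with $B_j(f)<\infty$ is a limit of even polynomials in the norm $B_j^{1/2}$, so the inequality holds for all even $f\in\FF$. Letting $j\to\infty$, we obtain $B(f)\geq b_a(0)^{-1}\|f\|^2$. As $A_a$ preserves the even subspace, (\ref{even}) follows.

Now let $\Lambda=\sup_{a\in\LL_0}\|A_a\|/\sup b_a$. By subharmonicity at $z=0$ and translation,
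\[
|f(z)|^2e^{-|z|^2}\leq3\int|f(y)|^2e^{-|y|^2}e^{-2|y-z|^2}dy,
\]
so $\Lambda\leq3/2$. For $a\in\LL_0$ and a polynomial $f$ put
\begin{gather*}
a_\zeta(z)=a\Big(\frac{\zeta+z}{\sqrt2}\Big)a\Big(\frac{\zeta-z}{\sqrt2}\Big),\qquad
F(\zeta,z)=f\Big(\frac{\zeta+z}{\sqrt2}\Big)f\Big(\frac{\zeta-z}{\sqrt2}\Big),\\
k(\zeta)=b_{a_\zeta}(0)=2\int a_\zeta(z)e^{-2|z|^2}dz.
\end{gather*}
Both $a_\zeta$ and $F$ are even in $z$, and $a_\zeta$ either belongs to $\LL_0$ or vanishes almost everywhere. By Pr\'ekopa's theorem, $k\in\LL_0$ up to a null set. A rotation of $\CC^2$ gives $b_k(w)=b_a(w/\sqrt2)^2$. The same rotation and (\ref{even}) give
\[
(A_af,f)^2=\iint a_\zeta(z)|F|^2e^{-|\zeta|^2-|z|^2}\leq\iint k(\zeta)|F|^2e^{-|\zeta|^2-|z|^2}\leq\|A_k\|\,\|f\|^4.
\]
Hence $\|A_a\|^2\leq\Lambda(\sup b_a)^2$ for every $a\in\LL_0$. So $\Lambda^2\leq\Lambda$, that is, $\Lambda\leq1$.
\end{proof}

\begin{theorem}\label{main}
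Let $\kappa\geq0$ and $a\in\LL_\kappa$. If $a=Ce^{-\kappa|z-w|^2}$ for some $C>0$ and $w\in\CC$, then $\lambda_n=C(1+\kappa)^{-n-1}$. In all other cases
\[
\lambda_{n+1}<\frac{\lambda_n}{1+\kappa}\qquad\text{for every }n\in\NN.
\]
In particular, all eigenvalues of an Anti-Wick operator on $L^2(\RR)$ with a nonzero integrable log-concave symbol are simple.
\end{theorem}
\begin{proof}
If $V$ is affine, then $\kappa>0$ by integrability, and $a$ is a Gaussian of the stated form. After a translation $w=0$, and (\ref{def}) gives $A_ae_n=C(1+\kappa)^{-n-1}e_n$.

Suppose $V$ is not affine. The constant $L$ of the translated symbol $a(w+\cdot)$ is
\[
L(w)=\frac{\nu+\kappa}r\int a(w+z)e^{-\nu|z|^2}dz,\qquad\nu=\sigma^{-2}-\kappa.
\]
By (\ref{sigma}), $\nu\geq2$. So $b_a$ is the convolution of $a*\nu e^{-\nu|\cdot|^2}$ with a probability measure. Together with proposition \ref{norm}, this gives
\[
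r\sup L\geq\sup\big(a*\nu e^{-\nu|\cdot|^2}\big)\geq\sup b_a\geq\lambda_0.
\]
The function $L$ is continuous and tends to $0$ at infinity. Given $n$, there is therefore a point $w$ with $L(w)=\lambda_n/r$. Translation does not change the eigenvalues, so we may assume $w=0$. Then (\ref{key}) reads
\[
B(f)-\frac r{\lambda_n}\|f\|^2>r\Big(B(Sf)-\frac1{\lambda_n}\|Sf\|^2\Big)
\]
for all $f\neq0$ with $B(f)<\infty$ and $f'(0)=0$. Lemma \ref{count}, applied to $A_a^{-1}$, yields $1/\lambda_{n+1}>r/\lambda_n$.
\end{proof}

Thus the localization operator of a bounded convex domain determines its eigenfunctions $u_0,u_1,\dots$ up to constant factors. In particular, the optimally concentrated function $u_0$ is unique. The eigenfunctions also inherit the symmetries of the Hermite functions, in the same order.

\begin{corollary}
Let $a\in\LL_0$ be invariant under the rotation by $2\pi/k$, $k\geq2$, and let $f_n$ be the Bargmann transform of an eigenfunction $u_n$ with eigenvalue $\lambda_n$. Then $f_n(e^{2\pi i/k}z)=e^{2\pi in/k}f_n(z)$. In particular, $u_n$ has parity $(-1)^n$ if $a$ is even. If $a$ is the characteristic function of a square centred at the origin, the unitary Fourier transform of $u_n$ is $(-i)^nu_n$.
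\end{corollary}
\begin{proof}
By symmetry and convexity, $0$ is an interior point of $\{a>0\}$. So the symbols $a(sz)e^{-(1-s)|z|^2}$, $0\leq s\leq1$, belong to $\LL_0$, have the same symmetry and depend continuously on $s$ in $L^1$. By theorem \ref{main}, the $n$-th eigenspace is a line which varies continuously with $s$. The rotation acts on it by a $k$-th root of unity, which must be independent of $s$. For $s=0$ the line is spanned by $z^n$.
\end{proof}

\begin{example}
There is a simply connected domain with analytic boundary for which $\lambda_0=\lambda_1$. For a centrally symmetric domain, let $\lambda^+$ and $\lambda^-$ be the norms of the localization operator on the even and on the odd functions. The annulus $1<|z|^2<2$ has the eigenfunctions $e_n$, with eigenvalues $\int_1^2t^ne^{-t}dt/n!$. The one with $n=1$ is strictly the largest, so $\lambda^->\lambda^+$. By continuity in $L^1$, the same holds, for small $\varepsilon$, for the simply connected domain
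\[
\{1<|z|^2<2,\ |\re z|>\varepsilon\}\cup\{|z|^2<2,\ |\operatorname{Im}z|<\varepsilon\}.
\]
Let $\Psi$ be a conformal map of the unit disc $\mathbb D$ onto it, with $\Psi(0)=0$. It is odd. The domains $\rho^{-1}\Psi(\rho\mathbb D)$, $0<\rho\leq1$, are centrally symmetric and vary continuously in measure. As $\rho\to0$ they tend to a disc, for which $\lambda^+>\lambda^-$. Hence $\lambda^+=\lambda^-$ for some $\rho\in(0,1)$.
\end{example}

\begin{remark}
Theorem \ref{main} does not extend to $L^2(\RR^d)$, $d\geq2$, where balls have multiple eigenvalues. We do not know whether the largest eigenvalue is always simple in that case.
\end{remark}

\section{Convex symbols}

Write $X=(x,\xi)$. In this section $a:\RR^2\to\RR$ is convex, tends to $\infty$ at infinity, and satisfies $a\leq Ce^{l|X|^2}$ for some $l<1$. Then $b_a$ is finite, convex and at least $a$. The form $\mathfrak t(f)=\int a|f|^2e^{-|z|^2}$ is closed on the space of all $f\in\FF$ for which it is finite. We assume that this space is dense, which is automatic if $l<1/2$. By Montel's theorem the associated self-adjoint operator $A_a$ has compact resolvent. Let $E_0\leq E_1\leq\dots$ be its eigenvalues.

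The linear version of proposition \ref{mono} is an identity. For a function $U$, let $U_t$ be given by the first formula in (\ref{flow}) with $\kappa=0$ and $m=U$.

\begin{lemma}\label{linear}
Let $U$ be real and smooth, with bounded second derivatives, and let $f,g$ be an admissible pair of polynomials. Then
\begin{multline*}
\int(U-b_U(0))(|f|^2-|g|^2)e^{-|z|^2}\\
=\int_0^\infty\!\!\int\left((|f|^2+|g|^2)\,\partial\db U_t+2\re(\bar fg\,\db^2U_t)\right)e^{-|z|^2}dz\,dt.
\end{multline*}
\end{lemma}
\begin{proof}
Put $H=|zf|^2+|g'|^2-2|zg|^2-|f|^2+|g|^2$. By (\ref{pde2}) and $f'=zg$,
\[
\frac d{dt}\int U_t(|f|^2-|g|^2)e^{-|z|^2}=-\int U_tHe^{-|z|^2}.
\]
We have $\partial\db(|f|^2e^{-|z|^2})=(|f'-\bar zf|^2-|f|^2)e^{-|z|^2}$, the same formula for $g$, and
\[
\partial^2(f\bar ge^{-|z|^2})=(g+zg'-2|z|^2g+\bar z^2f)\bar ge^{-|z|^2}.
\]
Expanding the squares, we find
\[
He^{-|z|^2}=\partial\db\big((|f|^2+|g|^2)e^{-|z|^2}\big)+2\re\,\db^2\big(\bar fge^{-|z|^2}\big).
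\]
Integrate by parts in $z$, then integrate in $t$ and use $U_t\to b_U(0)$ as $t\to\infty$.
\end{proof}

\begin{theorem}\label{convex}
Let $a$ be as above and let $Q\geq0$ be a real symmetric $2\times2$ matrix such that $V=a-\frac12QX\cdot X$ is convex. Then
\[
E_{n+1}-E_n\geq\sqrt{\det Q}\qquad\text{for every }n\in\NN.
\]
All these inequalities are equalities if $V$ is affine, and all are strict otherwise. In particular, the spectrum of $A_a$ is simple.
\end{theorem}
\begin{proof}
Put $\omega=\sqrt{\det Q}$. If $V$ is affine, then $Q$ is positive definite, $b_a-a$ is constant, and $A_a$ is a harmonic oscillator with gaps $\omega$. Assume that $V$ is not affine. If $\omega=0$, we replace $Q$ by $0$; then $V=a$ is still not affine. We may also assume $a\geq0$.

First we show that $\min b_a\leq E_0$. The functions $a^\varepsilon=(1-e^{-\varepsilon a})/\varepsilon$ increase to $a$ as $\varepsilon\downarrow0$. Since $e^{-\varepsilon a}\in\LL_0$ and $e^{-\varepsilon a}\geq1-\varepsilon a$, proposition \ref{norm} gives $\max b_{e^{-\varepsilon a}}\geq1-\varepsilon E_0$. So the nested sets $\{b_{a^\varepsilon}\leq E_0\}$ are nonempty, and they are compact for $\varepsilon E_0<1$. At a common point, $b_a\leq E_0$ by monotone convergence. Given $n$, we may therefore translate $a$ so that
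\begin{equation}\label{level}
b_a(0)=E_n+\omega/2.
\end{equation}

Write $a_0=\frac12QX\cdot X=p|z|^2+\re(q\bar z^2)$, so that $\omega^2=p^2-|q|^2$. Choose $\beta>0$ and $\tau\in\CC$ with
\[
\beta^2-|\tau|^2=1,\qquad\omega(\beta^2+|\tau|^2)=p,\qquad2\omega\beta\tau=q.
\]
If $Q=0$, take $\beta=1$ and $\tau=0$. For an admissible pair $f,g$ put $F=\beta f+\tau g$ and $G=\bar\tau f+\beta g$. Then, pointwise,
\[
|F|^2-|G|^2=|f|^2-|g|^2,\qquad\omega(|F|^2+|G|^2)=p(|f|^2+|g|^2)+2\re(q\bar fg).
\]
Since $|\tau|<\beta$ and $\|S^k\|^2\leq2k$, the operator $\beta+\tau S$ is invertible on $\FF$, and its inverse preserves polynomials. So $F$ runs over a closed hyperplane of $\FF$ and determines $f$, $g$ and $G$ linearly and continuously.

Take $V_j$ as in lemma \ref{approx}, with $\ell_0=0$ if $Q=0$. The functions $a_j=a_0+V_j$, $j\geq1$, satisfy $-C\leq a_j\leq a$, and $b_{a_j}(0)\to b_a(0)$. Apply lemma \ref{linear} to $a_j$. The Hessian of $(a_0)_t$ is $e^{-2t}$ times that of $a_0$, and $(V_j)_t$ is convex. For admissible pairs of polynomials this gives
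\begin{multline}\label{cvx}
\int(a_j-b_{a_j}(0))(|F|^2-|G|^2)e^{-|z|^2}\\
\geq\frac\omega2\left(\|F\|^2+\|G\|^2\right)+\int_1^2\!\!\int(|f|-|g|)^2\,\partial\db(V_j)_t\,e^{-|z|^2}dz\,dt.
\end{multline}

Now let $f,g$ be any admissible pair with $F\neq0$ and $\mathfrak t(F)<\infty$. Put $k=2$ if $\omega>0$ and $k=1$ otherwise. Then $a\geq c|z|^k-C$ for some $c>0$, and $|a_j|\leq C_j\langle z\rangle^k$. The Taylor polynomials of $F$ converge to $F$ in $L^2(\langle z\rangle^ke^{-|z|^2})$, because this weight is radial. They can be moved into the hyperplane by subtracting multiples of $z$ which tend to zero. Hence there are admissible pairs of polynomials $f_j,g_j$, converging to $f,g$ in $\FF$, such that
\[
\limsup_{j\to\infty}\int a_j|F_j|^2e^{-|z|^2}\leq\mathfrak t(F).
\]
Insert them in (\ref{cvx}). By dominated convergence $\partial\db(V_j)_t\to\partial\db V_t$ pointwise; here $V_t$ is well defined because $l<1$ and $\sigma_t^2<1/2$. Fatou's lemma, applied to the integral of $a_j|G_j|^2e^{-|z|^2}$ and to the last integral, shows that $\mathfrak t(G)<\infty$ and that (\ref{cvx}) holds with $a,V$ in place of $a_j,V_j$.

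As $V$ is convex and not affine, $\partial\db V$ is a nonzero positive measure, so $\partial\db V_t>0$ everywhere. If the last integral vanished, we would have $|f|=|g|$, hence $g=cf$ with $|c|=1$, and $F=0$ by lemma \ref{rigid}. So that integral is positive. By (\ref{level}) we arrive at
\[
\mathfrak t(F)-(E_n+\omega)\|F\|^2>\mathfrak t(G)-E_n\|G\|^2.
\]
Lemma \ref{count}, with $TF=G$, gives $E_{n+1}>E_n+\omega$.
\end{proof}

\begin{example}
Let $P(x,\xi)\geq0$ be a real convex polynomial which tends to $\infty$ at infinity. Theorem \ref{convex} applies to every nonzero ultrapolynomial of the form $\sum_{k\geq1}c_kP^k$ with $c_k\geq0$.

It also applies to symbols of exponential growth. Let $\ell_1,\dots,\ell_N$ be real linear forms on $\RR^2$ whose convex hull contains $0$ in its interior. The Weyl symbol of $A_{e^{\ell_k}}$ is a positive multiple of $e^{\ell_k}$. So every form sum $\sum_kc_ke^{\ell_k(x,D)}$, where $c_k>0$ and $D=-i\,d/dx$, is an Anti-Wick operator with a convex symbol tending to $\infty$, and its spectrum is simple. The operator $e^x+e^D+e^{-x-D}$, which arises in the quantization of mirror curves \cite{GHM}, is of this type.
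\end{example}

\end{document}
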